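\documentclass[12pt, leqno]{article}

\usepackage{amssymb,amsthm,amsfonts,mathtools}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{ut}{Theorem}
\newtheorem{up}{Proposition}
\newtheorem{uq}{Question}

\theoremstyle{definition}
\newtheorem*{ue}{Example $\mathbf{X}$}
\newtheorem*{ur}{Remark}

\numberwithin{equation}{section}

\title{\Large A short construction of a complete widely-connected set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A connected space is widely-connected when all of its connected subsets with more than one point are dense. Lipham solved a problem of Erd\H{o}s and Cook by finding a completely metrizable widely-connected subset of the bucket-handle continuum. We give a shorter proof of his theorem. The new example is defined by one inequality, and its connectedness comes from one nested interval argument. It also serves as a counterexample to a question of Mioduszewski.
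\end{abstract}

\section{Introduction}

A connected space with more than one point is \textit{widely-connected} if it has no non-dense connected subset with more than one point.

Such spaces were introduced by Swingle \cite{swi}, who selected a point from each composant of an indecomposable continuum. His example is not completely metrizable, and Erd\H{o}s and Cook asked for one that is (see \cite{pearl} and \cite[\S1]{lip}). Lipham \cite{lip} supplied it by proving that the Knaster bucket-handle continuum $K\subseteq\mathbb R^2$ has a widely-connected $G_\delta$-subset.

Lipham's proof, the only one we know of, starts from a monotone function on the Cantor set $C$ with a dense set of jumps, due to D\k{e}bski \cite{deb}. He determines the quasi-components that remain in each open rectangle of $C\times\mathbb R$ when the closure of the graph is deleted. A Baire category argument then allows all rational translates of that closure to be deleted together. Finally, infinitely many copies of the resulting set are placed in $K$.

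In this paper we prove the same theorem with a different example. We keep only those points $\langle c,t\rangle\in C\times[0,1]$ for which $t$ is well approximated by rationals, at a rate dictated by $c$. The form of this condition makes the set a $G_\delta$ with null vertical sections. The one step that needs an idea is Proposition~\ref{key}, which replaces D\k{e}bski's function, the analysis of rectangles, and the category argument. A single copy of the set is then mapped into $K$. Nothing is assumed about $K$ except that it is a continuum with the usual inverse limit description.

The plan of building a set over $C$ whose fibers cannot be separated, and carrying it into $K$ while retaining the points where the fibers are joined, is Lipham's \cite[\S2]{lip}. The device of reaching a boundary point by successive changes in remote coordinates comes from Erd\H{o}s's proof that the rational points of Hilbert space have positive dimension \cite{erd}. Covering the rationals by intervals of finite total length goes back to Borel.

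The theorem is proved in Sections~\ref{transfer}--\ref{ec}. In Section~\ref{mio} we add that the same set answers a question of Mioduszewski, for which a second example was used in \cite{lip}.

\section{Transfer to the bucket-handle}\label{transfer}

Put $I=[0,1]$, $Q=\mathbb Q\cap I$ and $\mathbb N=\{1,2,\dots\}$. We regard the Cantor set $C=\{0,1\}^{\mathbb N}$ as the set of all subsets of $\mathbb N$. For $X\subseteq C\times I$ and $c\in C$, let $X_c=\{t:\langle c,t\rangle\in X\}$. The sets $\{c\}\times X_c$ are the \textit{fibers} of $X$.

Let $T(t)=1-|2t-1|$ be the tent map of $I$, and let
$$K=\{\langle x_0,x_1,\dots\rangle\in I^\omega: T(x_k)=x_{k-1}\text{ for all }k\in\mathbb N\}.$$
It is classical that $K$ is a continuum homeomorphic to the plane bucket-handle \cite[2.9]{nad}. Write $\pi_k(x)=x_k$.

Define $\varphi:C\times I\to K$ by $\varphi(c,t)=x$, where $x_0=t$ and
$$x_k=\begin{cases}x_{k-1}/2&\text{if }k\notin c,\\ 1-x_{k-1}/2&\text{if }k\in c.\end{cases}$$
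The two cases are the two inverse branches of $T$, so $\varphi$ is a continuous surjection. When $x_k\neq 1/2$, we have $k\in c$ if and only if $x_k>1/2$. When $x_k=1/2$ for some $k\in \mathbb N$, we have $x_0=T^k(1/2)\in\{0,1\}$. Therefore
\begin{equation}\label{inj}
\text{if }\varphi(c,t)=\varphi(c',t')\text{, then }t=t'\text{, and }c=c'\text{ unless }t\in\{0,1\}.
\end{equation}

\begin{up}\label{one}
Let $C\times\{0,1\}\subseteq X\subseteq C\times I$ and $W=\varphi[X]$.
\begin{enumerate}[\upshape(i)]
\item If $X$ is a $G_\delta$ in $C\times I$, then $W$ is a $G_\delta$ in $K$.
\item If every continuous map $X\to\{0,1\}$ is constant on each fiber, then $W$ is connected.
\item If every $X_c$ has Lebesgue measure zero, then each connected subset of $W$ with more than one point is dense in $K$.
\end{enumerate}
\end{up}

\begin{proof}
By \eqref{inj}, $\varphi^{-1}[W]=X$.

(i) The set $K\setminus W=\varphi[(C\times I)\setminus X]$ is $\sigma$-compact.

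(ii) Let $g:W\to\{0,1\}$ be continuous, and put $h(c)=g(\varphi(c,0))$. Then $h$ is continuous, and $g(\varphi(c,t))=h(c)$ for all $\langle c,t\rangle\in X$. The two compact sets $\varphi[h^{-1}\{i\}\times I]$, $i=0,1$, cover $K$. They are disjoint, because by \eqref{inj} a common point would lie in $W$, and $g$ would take both values there. As $K$ is connected, one of them is empty. So $h$ is constant, and hence so is $g$.

(iii) Let $Z\subseteq W$ be connected and not dense in $K$. Each $\pi_k[Z]$ is an interval, possibly degenerate.

We claim that $1/2\in\pi_k[Z]$ for only finitely many $k$. Indeed, $1/2\in\pi_k[Z]$ implies $1\in\pi_{k-1}[Z]$ and $0\in\pi_j[Z]$ for all $j\leq k-2$. If this happened infinitely often, then every $\pi_j[Z]$ would contain $0$, and infinitely many would equal $I$. Every point of $K$ would then agree with points of $Z$ on arbitrarily long initial segments, making $Z$ dense.

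So for all large $k$ the interval $\pi_k[Z]$ lies strictly on one side of $1/2$, and this side decides whether $k\in c$ for every $\langle c,t\rangle\in\varphi^{-1}[Z]$. Thus $\varphi^{-1}[Z]$ lies in finitely many fibers of $X$. The interval $\pi_0[Z]$ is covered by the corresponding null sets $X_c$, so it has at most one point. Hence $Z$ is finite, and being connected, it has at most one point.
\end{proof}

\section{The set $X$}\label{set}

Here we exhibit a set satisfying all three hypotheses of Proposition~\ref{one}.

\begin{ue}
Fix a sequence $(q_k)_{k\in\mathbb N}$ in $Q$ in which every member of $Q$ occurs infinitely often. For $c\in C$ and $k\in\mathbb N$, put $n_k(c)=n$ if $k$ is the $n$-th smallest element of $c$ or the $n$-th smallest element of $\mathbb N\setminus c$. Let
$$X=\big\{\langle c,t\rangle\in C\times I: |t-q_k|<2^{-n_k(c)}\text{ for infinitely many }k\big\}.$$
\end{ue}

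\begin{up}\label{easy}
$X$ is a $G_\delta$-set containing $C\times Q$, and every $X_c$ has measure zero.
\end{up}

\begin{proof}
Since $n_k(c)$ depends only on $c\cap\{1,\dots,k\}$, the $k$-th inequality defines an open set $G_k\subseteq C\times I$, and $X=\bigcap_m\bigcup_{k\geq m}G_k$. If $t\in Q$, then $|t-q_k|=0$ for infinitely many $k$, so $C\times Q\subseteq X$.

For fixed $c$, no value occurs more than twice in the sequence $(n_k(c))_k$. Hence $\sum_k 2^{-n_k(c)}\leq 2$. So $X_c$ is covered by every tail of a sequence of intervals of finite total length, and has measure zero.
\end{proof}

The point of the definition is that adding a large integer $k$ to a finite set $s$ moves $s$ very little in $C$, yet opens an interval around $q_k$ whose radius $2^{-|s|-1}$ does not depend on $k$.

\begin{up}\label{key}
Every continuous $g:X\to\{0,1\}$ is constant on each fiber of $X$.
\end{up}

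\begin{proof}
Call a triple $\langle s,a,b\rangle$ \textit{split} if $s\in C$ is finite, $a<b$ are in $Q$, and $g(s,a)\neq g(s,b)$. Suppose that $g$ takes both values on some fiber. Since $g$ is locally constant, the finite sets are dense in $C$, and $Q$ is dense in $I$, there is a split triple $\langle s_0,a_0,b_0\rangle$.

Given a split triple $\langle s_i,a_i,b_i\rangle$, cut $[a_i,b_i]$ into equal parts of length less than $2^{-|s_i|-1}$. The cut points are rational, and $g(s_i,\cdot)$ takes different values at the ends of one of the parts. Call that part $[a_{i+1},b_{i+1}]$. As $k\to\infty$ we have $s_i\cup\{k\}\to s_i$ in $C$, so by continuity $\langle s_i\cup\{k\},a_{i+1},b_{i+1}\rangle$ is split for all large $k$. Choose such a $k=k_i$, larger than every element of $s_i$, with $q_{k_i}=a_{i+1}$. Put $s_{i+1}=s_i\cup\{k_i\}$.

Now let $c=\bigcup_i s_i$, and let $t$ be the common point of the intervals $[a_i,b_i]$. Each $k_i$ is the $(|s_i|+1)$-th smallest element of $c$, so
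$$|t-q_{k_i}|\leq b_{i+1}-a_{i+1}<2^{-|s_i|-1}=2^{-n_{k_i}(c)}.$$
Therefore $\langle c,t\rangle\in X$. But $\langle s_i,a_i\rangle$ and $\langle s_i,b_i\rangle$ both converge to $\langle c,t\rangle$, while $g(s_i,a_i)\neq g(s_i,b_i)$ for every $i$. This contradicts the continuity of $g$ at $\langle c,t\rangle$.
\end{proof}

\section{The Erd\H{o}s--Cook problem}\label{ec}

From now on $W=\varphi[X]$, with $X$ as in Section~\ref{set}.

\begin{ut}\label{main}
$W$ is a widely-connected $G_\delta$-subset of the bucket-handle continuum. In particular, the plane has a completely metrizable widely-connected subset.
\end{ut}

\begin{proof}
By Propositions~\ref{easy} and~\ref{key}, all parts of Proposition~\ref{one} apply. Also $W$ has more than one point, since $\pi_0[W]\supseteq Q$. So $W$ is a widely-connected $G_\delta$ in $K$. A $G_\delta$-subset of a compact metric space is completely metrizable, and $K$ embeds in the plane.
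\end{proof}

\begin{ur}
Lipham's example omits only countably many points from each arc of $K$. By contrast, $W$ retains only a null set of parameters on each arc $\varphi[\{c\}\times I]$.
\end{ur}

\section{Mioduszewski's question}\label{mio}

The \textit{composant} of a point in a continuum is the union of the proper subcontinua through that point. Mioduszewski asked whether each separable metric widely-connected space has a metric compactification whose composants all meet the space in finite sets. A negative answer was given in \cite[\S4]{lip} by means of a non-complete example. It was strengthened in \cite{lip2} by a subset of $\mathbb R^3$ that lies in one composant of each of its compactifications.

The complete plane set $W$ gives a negative answer as well. As in \cite{lip2}, we use the theorem that components and quasi-components coincide in a compact Hausdorff space \cite[6.1.23]{eng}.

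\begin{ut}
Every Hausdorff compactification $\gamma W$ of $W$ has a composant containing $2^{\aleph_0}$ points of $W$.
\end{ut}

\begin{proof}
Let $Y=\{\langle c,t\rangle\in X:1\in c\}$, a clopen subset of $X$, and let $L$ be the closure of $\varphi[Y]$ in $\gamma W$. Points of $\varphi[Y]$ satisfy $x_1\geq1/2$, so $L$ misses the point $\langle 0,0,\dots\rangle\in W$.

Fix $c\in C$ with $1\in c$, and put $S=\varphi[\{c\}\times X_c]$. If $g:L\to\{0,1\}$ is continuous, then the map equal to $g\circ\varphi$ on $Y$ and to $0$ on $X\setminus Y$ is continuous. By Proposition~\ref{key}, $g$ is constant on $S$. So $S$ lies in one quasi-component of $L$, which is a proper subcontinuum of $\gamma W$. Hence $S$ lies in a composant. Finally, $X_c$ is a dense $G_\delta$ in $I$, so $|S|=|X_c|=2^{\aleph_0}$.
\end{proof}

\section{A further question}

Proposition~\ref{one} depends on $K$ being a union of arcs, indexed by the Cantor set, that meet only at their ends. The argument therefore does not decide the following.

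\begin{uq}
Which indecomposable metric continua have a dense widely-connected $G_\delta$-subset?
\end{uq}

\end{document}
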